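\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\var}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
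\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Vanishing and quasi-$F$-splitting for lifts]{Kawamata--Viehweg vanishing and quasi-$F$-splitting for lifts of normal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Kawamata--Viehweg vanishing for $\Q$-Cartier Weil divisors on every $W(k)$-lift of a normal projective surface, and a Kodaira-type vanishing theorem for lifts of normal varieties of any dimension. No Cohen--Macaulay hypothesis is needed. We also show that lifts of klt del Pezzo surfaces can fail to be quasi-$F$-split when $p\le 5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. Kodaira-type vanishing for Weil divisors can fail over $k$ even on del Pezzo surfaces with rational double points (RDP), see \cite{CT18}, \cite{KN22}. Onuki, Takamatsu and Yoshikawa \cite{OTY} showed that a lift to $W(k)$ repairs this failure. Their tool is the mixed characteristic version \cite{Yos25} of quasi-$F$-splitting \cite{Yob19}.

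Their argument has two parts. If a lift $X$ of a normal projective variety is quasi-$F$-split, $A$ is an ample $\Q$-Cartier Weil divisor, and $X$ and all the sheaves $\cO_X(-p^eA)$ are Cohen--Macaulay, then $K_X+A$ has no higher cohomology \cite[Theorem~A]{OTY}. Moreover, every lift of an RDP del Pezzo surface is quasi-$F$-split \cite[Theorem~B]{OTY}. This gives vanishing theorems for such surfaces and their lifts \cite[Theorems~C and~D]{OTY}.

In this paper, we show that the vanishing holds far beyond this setting, whereas the quasi-$F$-splitting does not. Our first result has no Cohen--Macaulay hypothesis, and its first case applies to an arbitrary lift.

\begin{theoremA}[Theorem~\ref{thm:ample}]\label{A}
Let $X$ be a lift over $W(k)$ of a normal projective variety $\var X$ of dimension $d\ge2$, and let $A$ be an ample $\Q$-Cartier Weil divisor on $X$. For $j>0$, we have
\[
H^j(X,\cO_X(K_X+A))=0
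\]
in each of the following cases:
\begin{enumerate}
\item $j>\dim\Sing\var X$ and $j>d-p$;
\item $X$ is quasi-$F$-split, and $\var X$ is strongly $F$-regular outside a closed subset of dimension less than $j$.
\end{enumerate}
\end{theoremA}

Thus all higher cohomology vanishes if $\var X$ has isolated singularities and either $d\le p$ or $X$ is quasi-$F$-split. The bound $j>\dim\Sing\var X$ in (1) is optimal (Example~\ref{ex}).

In the top two degrees, we can treat nef and big $\Q$-divisors. For surfaces, this covers all positive degrees.

\begin{theoremA}[Theorem~\ref{thm:nef}]\label{B}
Let $X$ be a lift over $W(k)$ of a normal projective variety $\var X$ of dimension $d\ge2$. Let $A$ be a $\Q$-Cartier $\Q$-divisor on $X$ whose support does not contain $\var X$. Assume that $\var A:=A|_{\var X}$ is nef and big, and that the support of the fractional part of $A$ restricts to a reduced divisor on $\var X$. Then
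\[
H^j(X,\cO_X(K_X+\lceil A\rceil))=0\ \text{ for } j\ge d-1,
\qquad H^1(\var X,\cO_{\var X}(-\lceil\var A\rceil))=0.
\]
In particular, if $X$ is a lift of a normal projective surface, then $K_X+A$ has no higher cohomology for every nef and big $\Q$-Cartier Weil divisor $A$.
\end{theoremA}

This removes the del Pezzo, RDP and Cohen--Macaulay hypotheses from \cite[Theorems~C and~D]{OTY}. For $d=2$, it also removes the quasi-$F$-splitting and Cohen--Macaulay hypotheses from \cite[Theorem~A]{OTY}. It gives new cases even for lifts of RDP cubic surfaces (Example~\ref{ex}).

Finally, we consider the extension of \cite[Theorem~B]{OTY} to klt del Pezzo surfaces. For $p>5$ it follows from known results (Remark~\ref{rem:large}). We show that it is false in every other characteristic.

\begin{theoremA}[Theorem~\ref{thm:dP}]\label{C}
If $p\le5$, then there is a klt del Pezzo surface over $k$ with a lift $X$ over $W(k)$ that is not quasi-$F$-split. For $p=2$, we can choose $X$ so that $-2K_X$ is an ample Cartier divisor.
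\end{theoremA}

The difficulty in Theorems~\ref{A} and~\ref{B} is that $\cO_X(-p^eA)/p$ may have small depth for every $e$. Its low cohomology then never vanishes, and a descending induction on $e$ cannot start. We instead consider those classes on the smooth locus whose local classes at the singular points die in the absolute integral closure of $X$. Bhatt's theorem \cite{Bha20} makes these groups exact enough for the induction.

\begin{remark}
We comment on related work and on what is left open.
\begin{enumerate}
\item For smooth $\var X$, Theorem~\ref{A}~(1) is the theorem of Deligne--Illusie and Raynaud \cite{DI87}, whose descending induction we follow. Hara \cite{Har98} treated liftable simple normal crossing pairs, and Illusie \cite{Ill} used derived de Rham complexes for line bundles on local complete intersections. We do not assume that a resolution of $\var X$ lifts. The characteristic zero models of our theorems are in \cite{Mum67}, \cite{Sak84} and \cite{AJ89}.
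\item After \cite{OTY}, Onuki \cite{Onu26} proved global $+$-regularity, hence vanishing, for regular del Pezzo surfaces over $W(k)$ with reduced closed fiber when $p>2$. Lifts of RDP del Pezzo surfaces are lim-perfectoid split by \cite{BD26}. Ishizuka and Yoshikawa \cite{IY26} proved Akizuki--Nakano vanishing for smooth lim-perfectoid split lifts. These results all go through a global splitting property.
\item We do not know whether the hypothesis on the singularities in Theorem~\ref{A}~(2) can be dropped. Nor do we know whether the reducedness hypothesis in Theorem~\ref{B} can be weakened to $\lfloor(\lceil A\rceil-A)|_{\var X}\rfloor=0$.
\end{enumerate}
\end{remark}

\section{Preliminaries}

This section fixes notation and prepares three tools: absolute integral closures, Witt divisorial sheaves, and derived de Rham complexes.

We write $W=W(k)$. A \emph{lift} of a normal projective variety $\var X$ over $k$ is a flat projective $W$-scheme $X$ with closed fiber $\var X$. It is normal, and it is regular at the regular points of $\var X$. We fix a lift with $d=\dim\var X\ge2$. Codimensions of points of $\var X$ are taken in $\var X$, and $H^i_z$ denotes local cohomology after localizing at $z$. For a $\Q$-divisor $D$, we put $\cO(D)=\cO(\lfloor D\rfloor)$.

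\subsection{Divisorial sheaves and absolute integral closures}

\begin{definition}
Let $D$ be a $\Q$-divisor on $X$ whose support does not contain $\var X$. We define $\var D=D|_{\var X}$ by restricting to the regular locus of $\var X$ and taking the closure. We call $D$ \emph{admissible} if it is $\Q$-Cartier and the support of its fractional part restricts to a reduced divisor on $\var X$.
\end{definition}

Every $\Q$-Cartier Weil divisor is linearly equivalent to an admissible one. If $D$ is admissible, then so are its integer multiples, and $\lfloor D\rfloor|_{\var X}=\lfloor\var D\rfloor$.

Let $\cO^+$ be the integral closure of $\cO_X$ in an algebraic closure of the function field. For admissible $D$, let $\cO^+(D)$ be the invertible $\cO^+$-module given locally by $g^{-1}\cO^+$, where $g^r$ is an equation of a Cartier multiple $rD$. It contains $\cO_X(D)$. We set
\[
M(D):=\cO_X(D)/p,\qquad M^+(D):=\cO^+(D)/p.
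\]
Then $M(D)\subseteq\cO_{\var X}(\var D)$, with equality on the regular locus.

\begin{theorem}[{\cite[Theorem~5.1]{Bha20}}]
Let $(R,\m)$ be an excellent normal local domain with $0\ne p\in\m$. Then $H^i_\m(R^+/p)=0$ for $i<\dim R/p$.
\end{theorem}

Since local cohomology is $p$-power torsion, for a point $z\in\var X$ of codimension $c$ we obtain
\begin{equation}\label{eq:CM}
H^i_z(M^+(D))=0\ \ (i<c),\qquad H^i_z(\cO^+(D))=0\ \ (i\le c).
\end{equation}
Moreover $H^c_z(\cO^+/p)\neq0$, because $\m_z\cO^+_z\ne\cO^+_z$.

Let $\tau\subseteq\cO_{\var X}$ be the big test ideal. Locally, it is the smallest nonzero ideal stable under all $p^{-e}$-linear maps. It commutes with localization and completion, and it defines the non-strongly $F$-regular locus \cite{HT04}.

\begin{lemma}\label{lem:test}
Let $D$ be admissible, let $z\in\var X$ have codimension $c\ge2$, and set
\[
T_z(D):=\Ker\bigl(H^c_z(M(D))\to H^c_z(M^+(D))\bigr).
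\]
\begin{enumerate}
\item If $D$ is a Weil divisor, then $\tau\cdot T_z(D)=0$.
\item Some nonzero element of $\cO_{\var X,z}$ annihilates $T_z(lD)$ for all $l\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $R$ be the completion of $\cO_{\var X,z}$, and put $B=(\cO^+/p)_z\otimes R$ and $H=H^c_z(M(D))$. The map $M(D)\otimes\cO^+/p\to M^+(D)$ is an isomorphism outside a closed subset of codimension at least two. Hence $T_z(D)=\Ker(H\to H\otimes_RB)$. This kernel is annihilated by the ideal
\[
J=\{\lambda(1)\mid\lambda\in\Hom_R(B,R)\}.
\]
The module $\Hom_R(B,\omega_R)$ is the Matlis dual of $H^c_z(B)\ne0$, and $\omega_R$ embeds in $R$. Thus $J\ne0$. For $\phi\in\Hom_R(F^e_*R,R)$, the $R$-linear map $\phi\circ F^e_*\lambda\circ F^e$ sends $1$ to $\phi(F^e_*\lambda(1))$. So $J$ is stable under $\phi$, and therefore $J\supseteq\tau R$.

(2) Choose $b\in\cO_{X,z}\setminus(p)$ with $\mathrm{div}(b)\pm D\ge0$ near $z$. Multiplication by $b$ gives maps $\cO_X(D)\to\cO_X\to\cO_X(D)$ and $\cO^+(D)\to\cO^+$. Hence $b^2\tau$ annihilates $T_z(D)$, by (1) for the zero divisor. Up to isomorphism, $T_z(lD)$ depends only on $l$ modulo the Cartier index of $D$, so the assertion follows.
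\end{proof}

\begin{lemma}\label{lem:CM}
Let $D$ be an admissible Weil divisor. If $\var X$ is strongly $F$-regular at $z$, then $\cO_X(D)$ is Cohen--Macaulay at $z$.
\end{lemma}

\begin{proof}
The sheaf of a $\Q$-Cartier Weil divisor on a strongly $F$-regular variety is Cohen--Macaulay \cite[Section~3]{PS14}. So it suffices to show $M(D)_z=\cO_{\var X}(\var D)_z$. By induction on the codimension $c$ of $z$, we may assume that $c\ge2$ and that equality holds on the punctured spectrum.

The map $H^2_z(\cO_X(D))\to H^2_z(M(D))$ is zero. Indeed, its target vanishes if $c\ge3$, and if $c=2$ its image lies in $T_z(D)=0$ by \eqref{eq:CM} and Lemma~\ref{lem:test}. Hence $H^2_z(\cO_X(D))$ is $p$-divisible. It has finite length, because $\cO_X(D)$ is $S_2$ and $\dim\cO_{X,z}\ge3$. So it vanishes. Thus $H^1_z(M(D))=0$, which gives the equality.
\end{proof}

\subsection{Witt divisorial sheaves}\label{ss:Witt}

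We recall the construction in \cite[Sections~2.2 and~3.1]{OTY}. The sheaf $W_m\cO_X(D)$ consists of the Witt vectors $(a_0,\dots,a_{m-1})$ with $a_l\in\cO_X(p^lD)$. For admissible $D$, put $Q_m(D):=F_*W_m\cO_X(pD)/p$. The Witt vector Frobenius induces an $\cO_{\var X}$-linear map
\[
\Phi\colon M(D)\to Q_m(D),\qquad a\mapsto[a^p].
\]
The lift $X$ is \emph{$m$-quasi-$F$-split} if $\Phi\colon\cO_{\var X}\to Q_m(0)$ splits, and \emph{quasi-$F$-split} if this holds for some $m$.

The Verschiebung filtration on $Q_m(D)$ has graded pieces $F^l_*M(p^lD)$ for $1\le l\le m$. Replacing $\cO_X$ by the $p$-torsion free sheaf $\cO^+$, we get $\Phi\colon M^+(D)\to Q^+_m(D)$, and $Q_m^+(D)$ has graded pieces $F^l_*M^+(p^lD)$. The natural map $Q_m(D)\to Q^+_m(D)$ respects $\Phi$ and the filtrations.

Fix an ample Cartier divisor $H$ on $\var X$, and write $\deg G=G\cdot H^{d-1}$. The next lemma uses Serre's map in the same way as \cite{KTTWYY}.

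\begin{lemma}\label{lem:Serre}
Let $U$ be the regular locus of $\var X$ and $E$ a reduced divisor on $\var X$. There is a constant $\mu\ge0$ such that
\[
\Phi\colon H^1(U,\cO_{\var X}(G))\to H^1(U,F_*W_m\cO_{\var X}(pG)/p)
\]
is injective whenever $G$ is a $\Q$-divisor supported on $E$ and $p^m\deg G<-\mu$.
\end{lemma}

\begin{proof}
Since $p=FV$, we have an exact sequence of abelian sheaves
\[
0\to\cO_{\var X}(G)\xrightarrow{\Phi}W_m\cO_{\var X}(pG)/p\to W_m\cO_{\var X}(pG)/FW_m\cO_{\var X}(G)\to0.
\]
It is enough to show that the last sheaf has no sections on $U$. Let $K=k(\var X)$. The map
\[
W_m(K)\to\Omega^1_K,\qquad(a_0,\dots,a_{m-1})\mapsto\sum_l a_l^{p^{m-1-l}-1}da_l
\]
is additive with kernel $FW_m(K)$ \cite[\S7]{Ser58}. By normality, it embeds the last sheaf into $\Omega^1_U(\lfloor p^mG\rfloor+E)$ on $U$. Choose an embedding $\Omega^1_U\subseteq\cO_U(aH)^{\oplus d}$ with $a\ge0$. Then $\mu=\deg(aH+E)$ works.
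\end{proof}

\subsection{Derived de Rham complexes}

Let $\cB$ be a sheaf of $p$-torsion free $W$-algebras on $\var X$, and put $\var\cB=\cB/p$. Let $L\Omega^q_{\var\cB}$ be the $q$-th derived exterior power of the cotangent complex of $\var\cB$ over $k$. Let $\dR_{\var\cB}$ be the derived de Rham complex modulo the $(d+1)$-st step of its Hodge filtration \cite[Chapter~VIII]{Ill72}. Through Frobenius, it is a filtered complex of $\var\cB$-modules with graded pieces $F_*L\Omega^q_{\var\cB}[-q]$ for $0\le q\le d$. For $\cB=\cO_X$, it restricts to $F_*\Omega^\bullet_U$ on the regular locus $U$. We need the following known form of \cite[Th\'eor\`eme~2.1]{DI87}, cf.~\cite{Ill}.

\begin{proposition}\label{prop:DI}
For $0\le q<p$, there are morphisms $\phi^q\colon L\Omega^q_{\var\cB}[-q]\to\dR_{\var\cB}$ in the derived category of $\var\cB$-modules, functorial in $\cB$. For $\cB=\cO_X$, they induce an isomorphism $\bigoplus_{q<p}\Omega^q_U[-q]\simeq\tau_{<p}F_*\Omega^\bullet_U$.
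\end{proposition}

\begin{proof}
We give a construction that makes the functoriality visible. Let $P$ be a polynomial $W$-algebra, and put $E_P=\Omega^1_{W_2(P)/\Z}\otimes_{W_2(P)}\var P$. The restriction $W_2(P)\to P$ has a ring section. Its conormal sequence therefore gives an exact sequence of free $\var P$-modules
\[
0\to F_*\var P\xrightarrow{dV}E_P\to\Omega^1_{\var P}\to0.
\]
So the complex $C_P=[F_*\var P\to E_P]$, placed in degrees $0$ and $1$, maps quasi-isomorphically to $\Omega^1_{\var P}[-1]$. The identity of $F_*\var P$ and the derivation $(a,b)\mapsto a^{p-1}da+db$ define a map $C_P\to F_*\Omega^\bullet_{\var P}$, which induces the inverse Cartier operator on $H^1$. For $q<p$, antisymmetrization and the wedge product give
\[
\Omega^q_{\var P}[-q]\to(\Omega^1_{\var P})^{\otimes q}[-q]\xleftarrow{\ \sim\ }C_P^{\otimes q}\to F_*\Omega^\bullet_{\var P}.
\]
This diagram is strictly functorial in $P$. Applying it to the standard simplicial resolution of $\cB$ defines $\phi^q$. On $U$, the map $\cH^q(\phi^q)$ is the inverse Cartier isomorphism by functoriality.
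\end{proof}

\begin{lemma}\label{lem:cot}
The complex $L\Omega^q_{\cO^+/p}[-q]$ is an invertible $\cO^+/p$-module placed in degree zero.
\end{lemma}

\begin{proof}
Let $B$ be the ring of sections of $\cO^+$ on an affine open set. Its $p$-adic completion is a $p$-torsion free perfectoid ring. Hence $B/p$ is the quotient of the perfect ring $\varprojlim_FB/p$ by a non-zero divisor \cite[Section~3]{BMS18}. Its cotangent complex is therefore $(B/p)[1]$, whose $q$-th derived exterior power is $(B/p)[q]$.
\end{proof}

\section{Vanishing theorems for lifts}

We first define the groups on which the induction runs and compare them with the cohomology of adjoint divisors. We then prove Theorems~\ref{A} and~\ref{B}.

\subsection{Classes that vanish locally in the absolute integral closure}

\begin{notation}\label{not}
Let $A$ be an admissible $\Q$-divisor on $X$. Let $U$ be the regular locus of $\var X$. If $A$ is a Weil divisor, we also allow $U$ to be the strongly $F$-regular locus. Put $Z=\var X\setminus U$, and for $i\ge0$ put
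\[
M_i=M(-p^iA),\qquad M_i^+=M^+(-p^iA),\qquad \cF_i=\cO_X(K_X+\lceil p^iA\rceil).
\]
In both cases, $\cO_X(-p^iA)$ and its dual $\cF_i$ are Cohen--Macaulay at the points of $U$ (Lemma~\ref{lem:CM}). Fix an integer $n$ with $0\le n<d$ such that all points of $Z$ have codimension greater than $n$. Let $\Sigma$ be the finite set of points of $Z$ of codimension $n+1$.
\end{notation}

\begin{definition}
Let $\cE$ and $\cE^+$ be bounded below complexes of abelian sheaves on $U$ and $\var X$, respectively, with a morphism $\cE\to\cE^+|_U$. We set
\[
N(\cE):=\Ker\Bigl(H^n(U,\cE)\to H^n(U,\cE^+)\to\bigoplus_{z\in\Sigma}H^{n+1}_z(\cE^+)\Bigr).
\]
For $\cE=M_i|_U$ and $\cE=Q_m(D)|_U$, we always take $\cE^+=M_i^+$ and $\cE^+=Q^+_m(D)$.
\end{definition}

\begin{lemma}\label{lem:filt}
Suppose that $\cE\to\cE^+|_U$ is a morphism of complexes with finite filtrations. If $N(\mathrm{gr}^a\cE)=0$ and $H^n_z(\mathrm{gr}^a\cE^+)=0$ for all $a$ and all $z\in\Sigma$, then $N(\cE)=0$.
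\end{lemma}

\begin{proof}
By induction, it suffices to treat a triangle $\cE_1\to\cE\to\cE_2$. A class $\eta\in N(\cE)$ maps into $N(\cE_2)=0$, so it comes from some $\eta_1\in H^n(U,\cE_1)$. Since $H^n_z(\cE_2^+)=0$, the map $H^{n+1}_z(\cE_1^+)\to H^{n+1}_z(\cE^+)$ is injective. Hence $\eta_1\in N(\cE_1)=0$.
\end{proof}

We normalize the dualizing complexes $\omega^\bullet_X$ and $\omega^\bullet_{\var X}$ so that their lowest cohomology sheaves lie in degree zero. We write $\bD\cT=R\cHom(\cT,\omega^\bullet_{\var X})$, and $(-)^*$ for the $k$-dual.

\begin{lemma}\label{lem:dual}
Let $\cT$ be a coherent sheaf on $\var X$, and let $I_z$ be the injective hull of the residue field of $\cO_{\var X,z}$. Then $H^{n+1}_z(\bD\cT)=\Hom(\cT_z,I_z)$ for $z\in\Sigma$, and
\[
H^{d-n}(\var X,\cT)^*=\Ker\Bigl(H^n(U,\bD\cT)\to\bigoplus_{z\in\Sigma}H^{n+1}_z(\bD\cT)\Bigr).
\]
\end{lemma}

\begin{proof}
The residual complex represents $\bD\cT$ by a complex of flasque sheaves whose term in degree $a$ is the sum of the $\Hom(\cT_z,I_z)$ over the points $z$ of codimension $a$. This gives the first assertion. It also shows that $H^n_Z(\bD\cT)=0$ and that $H^{n+1}_Z(\bD\cT)$ embeds in $\bigoplus_{z\in\Sigma}H^{n+1}_z(\bD\cT)$. So the kernel equals $H^n(\var X,\bD\cT)$, and Serre duality applies.
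\end{proof}

\begin{proposition}\label{prop:key}
In the setting of Notation~\ref{not}, the following hold.
\begin{enumerate}
\item If $N(M_0)=0$, then $H^{d-n}(X,\cO_X(K_X+\lceil A\rceil))=0$.
\item If $A$ is an ample Weil divisor, then $N(M_i)=0$ for $i\gg0$.
\item If $N(M_l)=0$ for all $l>i$, then $N(M_i)$ is killed by
\[
\Phi\colon H^n(U,M_i)\to H^n(U,Q_m(-p^iA))\quad\text{for every } m\ge1.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\var\cF_i=\cF_i/p$ and $\cG_i=R\cHom(\cF_i,\omega_X^\bullet)$. The cone of $p$ on $\cG_i$ is $\bD\var\cF_i$, and $\cH^0(\cG_i)=\cO_X(-p^iA)$. So we have a morphism of triangles
\begin{equation}\label{eq:tri}
\begin{array}{ccccc}
\cO_X(-p^iA)&\xrightarrow{\ p\ }&\cO_X(-p^iA)&\longrightarrow&M_i\\
\downarrow&&\downarrow&&\downarrow\\
\cG_i&\xrightarrow{\ p\ }&\cG_i&\longrightarrow&\bD\var\cF_i,
\end{array}
\end{equation}
which is an isomorphism at the points of $U$.

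(1) Let $z\in\Sigma$, so that $\dim\cO_{X,z}=n+2$. Since $\cF_0$ is $S_2$, the support of $\cH^a(\cG_0)$ has codimension at least $a+2$ in $X$ for $a\ge1$. Thus the cone of $\cO_X(-A)\to\cG_0$ has no local cohomology at $z$ in degrees greater than $n$, and
\[
H^{n+2}_z(\cO_X(-A))\simeq H^{n+2}_z(\cG_0).
\]
Take $\eta\in H^{d-n}(\var X,\var\cF_0)^*$, regarded as an element of $H^n(U,M_0)$ by Lemma~\ref{lem:dual}. Its local class $\eta_z\in H^{n+1}_z(M_0)$ dies in $H^{n+1}_z(\bD\var\cF_0)$. By \eqref{eq:tri}, the connecting map sends $\eta_z$ to zero in $H^{n+2}_z(\cO_X(-A))$. On the other hand, the connecting map
\[
H^{n+1}_z(M_0^+)\to H^{n+2}_z(\cO^+(-A))
\]
is injective by \eqref{eq:CM}. Hence $\eta_z$ dies in $H^{n+1}_z(M_0^+)$, and $\eta\in N(M_0)=0$. We conclude that $H^{d-n}(\var X,\var\cF_0)=0$, and Nakayama's lemma gives (1).

(2) The subsheaf $\tau\var\cF_i$ agrees with $\var\cF_i$ on $U$. Let $\eta\in N(M_i)$. By Lemma~\ref{lem:test}~(1), $\tau$ annihilates each local class $\eta_z$. So the image of $\eta_z$ in $\Hom(\var\cF_{i,z},I_z)$ restricts to zero on $\tau\var\cF_{i,z}$. Lemma~\ref{lem:dual} now gives
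\[
N(M_i)\subseteq H^{d-n}(\var X,\tau\var\cF_i)^*.
\]
The sheaves $\tau\var\cF_i$ are twists of finitely many coherent sheaves by increasing multiples of an ample Cartier divisor. Since $d-n>0$, Serre vanishing proves (2).

(3) By Subsection~\ref{ss:Witt}, \eqref{eq:CM} and Lemma~\ref{lem:filt}, we have $N(Q_m(-p^iA))=0$. The map $\Phi$ sends $N(M_i)$ into this group.
\end{proof}

\subsection{Kodaira-type vanishing}

\begin{theorem}[Theorem~\ref{A}]\label{thm:ample}
Let $A$ be an ample $\Q$-Cartier Weil divisor on $X$, and let $j>0$. Assume one of the following:
\begin{enumerate}
\item $j>\dim\Sing\var X$ and $j>d-p$;
\item $X$ is quasi-$F$-split, and the non-strongly $F$-regular locus of $\var X$ has dimension less than $j$.
\end{enumerate}
Then $H^j(X,\cO_X(K_X+A))=0$.
\end{theorem}

\begin{proof}
We may assume that $A$ is admissible and $j\le d$. We use Notation~\ref{not} with $n=d-j$, where $U$ is the regular locus in case (1) and the strongly $F$-regular locus in case (2). By Proposition~\ref{prop:key}~(1), it suffices to prove $N(M_0)=0$.

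(1) Here $n<p$. For $0\le q\le d$, set
\[
\cE_{q,i}=\Omega^q_U[-q]\otimes M_i,\qquad \cE^+_{q,i}=L\Omega^q_{\cO^+/p}[-q]\otimes_{\cO^+/p}M_i^+ .
\]
We show that $N(\cE_{q,i})=0$ for all $q$, by descending induction on $i$. The case $q>n$ is trivial.

Suppose that $i\gg0$. The case $q=0$ is Proposition~\ref{prop:key}~(2). For $1\le q\le n$, apply Lemma~\ref{lem:dual} with $n-q$ in place of $n$, so that $\Sigma$ is empty. It gives
\[
H^{n-q}(U,\Omega^q_U\otimes M_i)\simeq H^{d-n+q}\bigl(\var X,\Omega^{d-q}_{\var X}\otimes\cO_{\var X}(p^i\var A)\bigr)^*,
\]
which is zero by Serre vanishing.

Now assume the claim for $i+1$, and set
\[
\cE=F_*\Omega^\bullet_U\otimes M_i,\qquad \cE^+=\dR_{\cO^+/p}\otimes_{\cO^+/p}M_i^+ .
\]
By the projection formula, the Hodge filtrations have graded pieces $F_*\cE_{q,i+1}$ and $F_*\cE^+_{q,i+1}$. We have $H^n_z(\cE^+_{q,i+1})=0$ for $z\in\Sigma$ by Lemma~\ref{lem:cot} and \eqref{eq:CM}. Hence $N(\cE)=0$ by Lemma~\ref{lem:filt}.

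Let $q\le n$. By the functoriality in Proposition~\ref{prop:DI} for $\cO_X\to\cO^+$, the morphism $\phi^q$ maps $N(\cE_{q,i})$ into $N(\cE)$. It is injective on $H^n(U,-)$, since $\cE_{q,i}$ is a direct summand of $\tau_{<p}\cE$ and $n<p$. Therefore $N(\cE_{q,i})=0$. The case $q=i=0$ is the required vanishing.

(2) Suppose that $X$ is $m$-quasi-$F$-split. On the regular locus of $\var X$, the map $\Phi\colon M_i\to Q_m(-p^iA)$ is the twist of $\cO_{\var X}\to Q_m(0)$ by an invertible sheaf, so it splits there. The retraction extends over $U$, because $M_i|_U$ is $S_2$. Thus $\Phi$ is injective on $H^n(U,M_i)$. Proposition~\ref{prop:key}~(2) and (3) now give $N(M_i)=0$ for all $i$, by descending induction.
\end{proof}

\subsection{Kawamata--Viehweg-type vanishing}

For $n=1$, Lemma~\ref{lem:Serre} takes the place of a quasi-$F$-splitting. It also lets us start the induction for nef and big divisors.

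\begin{theorem}[Theorem~\ref{B}]\label{thm:nef}
Let $A$ be an admissible $\Q$-divisor on $X$ such that $\var A$ is nef and big. Then $H^j(X,\cO_X(K_X+\lceil A\rceil))=0$ for $j\ge d-1$, and $H^1(\var X,\cO_{\var X}(-\lceil\var A\rceil))=0$.
\end{theorem}

\begin{proof}
Let $U$ be the regular locus, so that $M_i|_U=\cO_U(-p^i\var A)$. Since $\deg\var A>0$, we have $H^0(U,M_0)=0$. The case $j=d$ follows from Proposition~\ref{prop:key}~(1) with $n=0$.

Now take $n=1$. The group $H^1(\var X,\cO_{\var X}(-\var A))$ embeds in $H^1(U,M_0)$ because the sheaf is $S_2$. Its elements have trivial local classes, so they lie in $N(M_0)$. By Proposition~\ref{prop:key}~(1), both remaining assertions follow once we show $N(M_0)=0$.

By Lemma~\ref{lem:test}~(2), there is an effective Cartier divisor $C$ on $\var X$ whose local equation at each $z\in\Sigma$ annihilates $T_z(-p^iA)$ for all $i$. By Kodaira's lemma, we may enlarge $C$ so that $\var A-\varepsilon C$ is ample for all small rational $\varepsilon>0$. Let $\mu$ be the constant in Lemma~\ref{lem:Serre} for a reduced divisor containing the supports of $\var A$ and $C$.

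We first show that $N(M_i)=0$ if $p^i\deg\var A>\mu$. Choose a rational $\varepsilon>0$ so small that $G=-p^i\var A+\varepsilon C$ is anti-ample, $\lfloor G\rfloor=\lfloor-p^i\var A\rfloor$, and $\deg G<-\mu$. Take
\[
\eta\in N(M_i)\subseteq H^1(U,\cO_{\var X}(G)).
\]
If $p^e\varepsilon\ge1$, the $e$-th Frobenius map factors as
\[
\cO_{\var X}(G)=\cO_{\var X}(-p^i\var A)\to\cO_{\var X}(-p^{i+e}\var A)\subseteq\cO_{\var X}(-p^{i+e}\var A+C)\subseteq\cO_{\var X}(p^eG).
\]
The first arrow sends $\eta$ into $N(M_{i+e})$. By the choice of $C$, the image of $\eta$ in $H^1(U,\cO_{\var X}(p^eG))$ therefore has trivial local classes at $\Sigma$. By Lemma~\ref{lem:dual}, it lies in
\[
H^{d-1}\bigl(\var X,\cO_{\var X}(K_{\var X}+\lceil-p^eG\rceil)\bigr)^*,
\]
which is zero for $e\gg0$ by Serre vanishing. But each Frobenius map
\[
H^1(U,\cO_{\var X}(p^lG))\to H^1(U,\cO_{\var X}(p^{l+1}G))\qquad(l\ge0)
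\]
is injective by Lemma~\ref{lem:Serre} with $m=1$. Hence $\eta=0$.

Next, let $i\ge0$ and assume that $N(M_l)=0$ for all $l>i$. The composite
\[
H^1(U,M_i)\xrightarrow{\Phi}H^1(U,Q_m(-p^iA))\to H^1\bigl(U,F_*W_m\cO_{\var X}(-p^{i+1}\var A)/p\bigr)
\]
is injective for $m\gg0$ by Lemma~\ref{lem:Serre}. It kills $N(M_i)$ by Proposition~\ref{prop:key}~(3). Thus $N(M_i)=0$, and descending induction gives $N(M_0)=0$.
\end{proof}

\begin{example}\label{ex}
The first example shows that the bound $j>\dim\Sing\var X$ is sharp. The second shows that the Cohen--Macaulay hypothesis in \cite[Theorem~C]{OTY} is a real restriction.
\begin{enumerate}
\item We adapt an example of Sommese (cf.~\cite{AJ89}). Let $1\le s\le d-2$ and $r=d-s+1$. On $P=\bP(\cO\oplus\cO(1)^{\oplus r})\to\bP^s_W$, let $\xi$ be the tautological class and $h$ the pullback of a hyperplane. Let $X\subset P$ be defined by a form of degree $r+1$, smooth over $W$, in the $r$ sections of $\xi-h$. Then $\var X$ is a bundle of normal cones, and $\dim\Sing\var X=s$. The divisor $A=\xi+h$ is ample, and $K_P+A$ has no cohomology. Hence
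\[
H^s(X,\cO_X(K_X+A))\simeq H^s(P,\cO_P(\xi-(s+1)h))\simeq W.
\]
\item Let $p=2$ and $X=\{w(x^2+y^2+z^2)=xyz+4w^3\}\subset\bP^3_W$. The closed fiber has one singular point $o$, an RDP of type $D_4$. Put $D_\pm=\{x=\pm2w,\ y=\pm z\}$. On the chart $w=1$ we have $2D_\pm=\mathrm{div}(x\mp2)$, and $D_+\cap D_-=\Spec W[y]/(4,2y)$ has depth zero at $o$. Thus $\cO_{D_+\cup D_-}$ has depth one at $o$. For $l\gg0$, the divisor $A=-lK_X-D_+-D_-$ is ample and $\Q$-Cartier, but $\cO_X(A)$ has depth two at $o$.
\end{enumerate}
\end{example}

\section{Klt del Pezzo surfaces}

In this section we prove Theorem~\ref{C}. We show that a quasi-$F$-splitting of a lift produces a second lift modulo $p^2$, to which sufficiently negative curves extend. We then apply this to configurations of curves that have no such lift.

\subsection{The lift attached to a quasi-$F$-splitting}

The next construction is a mixed characteristic variant of those in \cite{Yob19} and \cite{AZ21}.

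\begin{proposition}\label{prop:lift}
Let $Y$ be a quasi-$F$-split lift of a normal projective variety $\var Y$. Then there exist a flat lift $Y'$ of $\var Y$ over $W_2(k)$, a multiplicative map $\langle\cdot\rangle\colon\cO_Y\to\cO_{Y'}$ compatible with reduction modulo $p$, and finitely many $\cO_{\var Y}$-linear maps $\theta_i\colon F^i_*\cO_{\var Y}\to\cO_{\var Y}$ $(i\ge1)$, such that $\theta_1(1)=0$ and
\begin{equation}\label{eq:teich}
\langle t+pg\rangle=\langle t\rangle+p\sum_{i\ge1}\theta_i\bigl(t^{p^i-1}g+\delta\,t^{p^i-2}g^2\bigr)
\end{equation}
for all $t,g\in\cO_Y$. Here $\delta=1$ if $p=2$, and $\delta=0$ otherwise.
\end{proposition}

\begin{proof}
Take the least $m$ for which there is a splitting $\psi\colon Q_m(0)\to\cO_{\var Y}$. The kernel $I$ of $W_{m+1}\cO_Y\to\cO_{\var Y}$ consists of the elements $pa+Vb$. Define
\[
\theta\colon I\to\cO_{\var Y},\qquad\theta(pa+Vb)=\var{a_0}+\psi(b).
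\]
If $pa+Vb=0$, then $a=Va'$ and $b=-pa'$ for some $a'$, so $\theta$ is well defined. It is $W_{m+1}\cO_Y$-linear because $xVb=V(F(x)b)$. Since $\theta(pa)=\var{a_0}$, the sheaf $\cO_{Y'}=W_{m+1}\cO_Y/\Ker\theta$ is a flat lift of $\cO_{\var Y}$ over $\Z/p^2$, and hence over $W_2(k)$. Let $\langle t\rangle$ be the image of $[t]$.

Let $\varphi_i$ be the ghost components. The map
\[
(\varphi_i/p^{i+1})_{0\le i\le m}\colon W_{m+1}(p\cO_Y)\to\prod_{i=0}^m\cO_Y
\]
is bijective, since it is given by unitriangular integral polynomials. An element $x\in W_{m+1}\cO_Y$ acts on the $i$-th factor by $\varphi_i(x)$. So the restriction of $\theta$ to this factor induces a linear map $\theta_i\colon F^i_*\cO_{\var Y}\to\cO_{\var Y}$.

The element $p-V1$ corresponds to $(1,0,\dots,0)$, and $\theta(p-V1)=0$. Hence $\theta_0=0$. Also $\theta_m=0$, because $V^m[pb]=pV^m[b]$. If $m\ge2$, then $\var Y$ is not $F$-split, so the constant $\theta_1(1)$ is zero in this case too. Finally, \eqref{eq:teich} follows by applying $\theta$ to $[t+pg]-[t]$ and using
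\[
\frac{(t+pg)^{p^i}-t^{p^i}}{p^{i+1}}\equiv t^{p^i-1}g+\delta\,t^{p^i-2}g^2\pmod p\qquad(i\ge1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:contract}
Let $\var X$ be a projective rational surface with rational singularities, and let $\var Y\to\var X$ be the minimal resolution of some of its singular points. For every lift $Y$ of $\var Y$, this map extends to a morphism $Y\to X$ to a lift of $\var X$. If $X$ is quasi-$F$-split, then so is $Y$.
\end{lemma}

\begin{proof}
The pullback of a sufficiently ample line bundle on $\var X$ lifts to a line bundle $L$ on $Y$, since $H^2(\cO_{\var Y})=0$. We have $H^1(\var Y,L^l|_{\var Y})=0$ for all $l\ge0$, so $X=\Proj\bigoplus_lH^0(Y,L^l)$ is the required lift.

Let $E\subset\var Y$ be the exceptional locus. A splitting on $X$ gives a section of $\cHom(Q_m(0),\cO_{\var Y})$ on $\var Y\setminus E$. Near $E$, this sheaf is an iterated extension of the sheaves $F^i_*\cO_{\var Y}((1-p^i)K_{\var Y})$. As $K_{\var Y}$ is nef over $\var X$, these have $H^1_E=0$, by duality and relative vanishing for birational morphisms of surfaces \cite[Theorem~10.4]{Kol13}. Hence the splitting extends over $E$.
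\end{proof}

\begin{lemma}\label{lem:nolift}
Let $S\to\bP^1_k$ be a smooth projective surface with general fiber $\bP^1_k$. Let $C\subset S$ be a smooth rational curve, and let $F_1,F_2,F_3$ be distinct fibers. Suppose that $C$ meets exactly one component of each $F_l$, that it does so transversally at one point, and that this component has multiplicity $p$. Then $S$ has no flat lift over $W_2(k)$ to which $C$ and all components of the $F_l$ lift.
\end{lemma}

\begin{proof}
Suppose that it has one. Since $H^1(\cO_S)=0$, the lifted divisors $F_l$ are cut out by sections $\sigma_l$ of a single line bundle. Since $H^1(\cO_S(F_1))=0$, the sections $\sigma_1,\sigma_2$ generate its global sections. Restrict to the lift $\bP^1_{W_2(k)}$ of $C$. In suitable coordinates, we find that $(s+t)^p$ is a linear combination of $s^p$ and $t^p$. This forces $p=0$ in $W_2(k)$, a contradiction.
\end{proof}

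\subsection{Lifts that are not quasi-$F$-split}

\begin{theorem}[Theorem~\ref{C}]\label{thm:dP}
For $p\in\{2,3,5\}$, there is a lift $X$ of a klt del Pezzo surface that is not quasi-$F$-split. For $p=2$, we can take $-2K_X$ to be ample and Cartier.
\end{theorem}

\begin{proof}
In each case, we construct a lift $Y$ of a partial minimal resolution of a klt del Pezzo surface $\var X$. By Lemma~\ref{lem:contract}, it suffices to show that $Y$ is not quasi-$F$-split. Suppose that it is, and take $Y'$ and $\theta_i$ as in Proposition~\ref{prop:lift}. Since $\langle\cdot\rangle$ is multiplicative, every Cartier divisor on $\var Y$ that lifts to $Y$ also lifts to $Y'$.

We will use the following estimate. Let $C$ be a smooth rational curve with $C^2=-b<0$ on the minimal resolution $S$ of $\var Y$, and assume that $S\to\var Y$ is an isomorphism outside $C$. The map $\theta_i$ corresponds to a section of $(1-p^i)K_S$ on $S\setminus C$. Intersecting its divisor with $C$ shows that its order along $C$ is at least $(p^i-1)(b-2)/b$. So a local equation $t$ of $C$ satisfies
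\begin{equation}\label{eq:order}
\theta_i(t^{p^i-a}\cO_S)\subseteq t\cO_S\qquad\text{for }0\le a\le\lceil(p^i-1)(b-2)/b\rceil.
\end{equation}
Suppose that $p$ is odd, $\var Y$ is smooth, and $b\ge3$. By \eqref{eq:teich} and \eqref{eq:order}, the ideal $(\langle t\rangle)$ does not depend on the lift $t\in\cO_Y$ of a local equation of $C$. Hence $C$ lifts to $Y'$ in this situation.

\medskip
\emph{The case $p=3$.} For each $a\in\{0,1,2\}$, blow up $\bP^1_W\times\bP^1_W$ three times: first along the section $(x,y)=(a,a^3)$, and then twice along the intersection of the newest exceptional divisor with the strict transform of $\{y=a^3\}$. Call the result $Y$. The strict transform $C\subset\var Y$ of $\{y=x^3\}$ has $C^2=-3$. Contracting $C$ and the fiber components of self-intersection at most $-2$ gives the klt del Pezzo surface of \cite{Ber21}.

In each of the three singular fibers, $C$ meets only the last exceptional curve, which has multiplicity three. All components of these fibers lift to $Y$, hence to $Y'$, and $C$ lifts to $Y'$ as well. This contradicts Lemma~\ref{lem:nolift}.

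\medskip
\emph{The case $p=5$.} We use the surface of \cite[Example~7.6]{Lac24} and \cite[Section~5]{ABL22}. Start with the weak del Pezzo surface of degree one and type $2A_4$, and take the minimal log resolution $\var Y$ of its cuspidal anticanonical curve. This takes three blow-ups, and the strict transform $C$ has $C^2=-5$. Let $E$ be the union of the two $A_4$-chains and the first two exceptional curves. Contracting $E+C$ gives a klt del Pezzo surface $\var X$ on which Kawamata--Viehweg vanishing fails for an ample Weil divisor \cite[Section~5]{ABL22}. Therefore $(\var Y,E+C)$ does not lift to $W_2(k)$ \cite[Lemma~6.1]{CTW17}.

The weak del Pezzo surface lifts to $W$ with its $(-2)$-curves \cite[Theorem~1.7~(1)]{KN22}. Blow up a section through the cusp, a section of the first exceptional divisor through the second center, and the intersection of the two exceptional divisors. This gives a lift $Y$ of $\var Y$ to which $E$ lifts. Then $E+C$ lifts to $Y'$, a contradiction.

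\medskip
\emph{The case $p=2$.} Let
\[
P=\{xy-z^2=2w\}\subset\bP_W(1,1,1,2).
\]
Its closed fiber is the cone $\bP_k(1,1,4)$, with vertex $v$. Let $\zeta\in W$ be a primitive cube root of unity. For $i=1,2,3$, put $a_i=\zeta^i$, $b_i=\zeta^{-i}/3$, and
\[
\Gamma_i=\{w=z(b_ix+a_iy-\tfrac23z)\}\subset P\setminus\{v\}.
\]
Then $\Gamma_i$ is the smooth conic $(x-2a_iz)(y-2b_iz)=z^2$. Let $\{i,j,l\}=\{1,2,3\}$. Since $(a_i-a_j)(b_i-b_j)=1$, the conics $\Gamma_i$ and $\Gamma_j$ are tangent along the section $r_l$ with $(x:y:z)=(-a_l:-b_l:1)$. More precisely,
\[
\Gamma_j|_{\Gamma_i}=q_1+q_2+2r_l,\qquad q_1=(1:0:0:0),\quad q_2=(0:1:0:0).
\]
Modulo $2$, these five sections lie on five distinct rulings of the cone. Let $Y$ be obtained from $P$ by blowing up $q_1$ and $q_2$ once and each $r_l$ twice, the second time in the common tangent direction.

Let $S\to\var Y$ be the resolution of $v$, with exceptional $(-4)$-curve $C$. On $S$, let $G_l$, $E_l$ and $R_l$ be the strict transforms of $\var\Gamma_l$, of the first exceptional curve over $r_l$, and of the ruling through $r_l$. They have self-intersections $-2$, $-2$ and $-1$. The three disjoint divisors
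\[
F_l=G_l+2R_l+E_l
\]
are fibers of a $\bP^1$-fibration, and $C$ meets $F_l$ only in $R_l$. Following the anticanonical divisor $C+\var\Gamma_1+2R_1$ of the Hirzebruch surface through the blow-ups, we get $-K_S\sim C+F_1$. So $-2K_{\var Y}$ pulls back to $C+2F_1$, which is nef and big and is positive on every other curve meeting $C$. Hence the anticanonical model $\var X$ of $\var Y$ has only RDPs besides $v$, and it is a klt del Pezzo surface.

Near $v$, both $Y$ and $X$ are the hypersurface $u'=u+2$ in the cone $T$ over the Veronese surface, where $u'=xy/w$ and $u=z^2/w$. Thus $2K_X$ is Cartier, and $-2K_X$ is ample.

The coordinate ring of $T$ is a semigroup ring. Applying $\langle\cdot\rangle$ to its monomials therefore embeds a neighborhood of $v$ in $Y'$ into $T\otimes W_2(k)$. By \eqref{eq:teich}, the image is the hypersurface
\[
u'=u+2h,\qquad h=\sum_{i\ge1}\theta_i\bigl(u^{2^i-1}+u^{2^i-2}\bigr).
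\]
The function $u$ vanishes along $C$. By \eqref{eq:order} with $b=4$ and by $\theta_1(1)=0$, so does $h$, that is, $h(v)=0$. So the hypersurface contains the vertex section of $T\otimes W_2(k)$. Blow up this section and subtract the exceptional divisor once from the total transform. This gives a flat lift of $(S,C)$ over $W_2(k)$ that agrees with $Y'$ away from $C$.

The curves $G_l$ and $E_l$ lift to it because they lift to $Y$, and the $R_l$ lift because they are $(-1)$-curves. This contradicts Lemma~\ref{lem:nolift}.
\end{proof}

\begin{remark}\label{rem:large}
The bound $p\le5$ is optimal. Let $p>5$, and run a minimal model program on a klt del Pezzo surface $\var X$. If it ends with Picard rank one, then $\var X$ is log liftable by \cite[Theorem~7.2]{Lac24} and \cite{ABL22}. Otherwise, the exceptional curves of the minimal resolution lie in the fibers of a $\bP^1$-fibration, and $\var X$ is again log liftable. Hence $\var X$ is quasi-$F$-split \cite[Theorem~6.3]{KTTWYY}, and so is every lift of it \cite[Proposition~4.6]{Yos25}.
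\end{remark}

\end{document}
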